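\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-stability and nonlinear boundaries]{K-stability of log Fano pairs on projective spaces with small nonlinear boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
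\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(\pr^n,\Lambda+N)$ be a log Fano pair, where $\Lambda$ is an arbitrary weighted hyperplane arrangement. We show that K-semistability of the pair is equivalent to GIT semistability of its boundary when $\deg N\leq 1+\deg(\Lambda+N)/(n+1)$. This bound is optimal. When $N$ is supported on a quadric, we obtain a formula for the stability threshold with no restriction on the coefficients. We also characterize the K-semistable hyperplane arrangements on quadrics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $(X,\Delta)$ be a \emph{log Fano pair}, that is, a complex projective klt pair with $\Delta$ an effective $\Q$-divisor and $-(K_X+\Delta)$ ample. One would like to decide its K-stability from its equations. The alpha invariant gives a sufficient condition \cite{Tia87, OS12}, and Fujita's analysis of the borderline case \cite{Fuj19a} proves the K-stability of all smooth hypersurfaces of Fano index one. Conditions that are both necessary and sufficient are much harder to find, since in principle every divisor over $X$ has to be tested.

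For pairs on $\pr^n$, the natural candidate for such a condition comes from geometric invariant theory.

\begin{definition}\label{GIT_definition}
Let $x=(x_0,\dots,x_n)$ be homogeneous coordinates on $\pr^n$, and let $a\in\Z_{\geq0}^{n+1}$ satisfy $\min_i a_i=0$. Set $|a|:=\sum_i a_i$. For a nonzero form $f=\sum c_\alpha x^\alpha$, set
\[
\wt_a(f):=\min\{\langle a,\alpha\rangle\mid c_\alpha\neq0\},
\]
and extend $\wt_a$ linearly to $\Q$-divisors.
\begin{enumerate}
\item If $a$ is nonzero and primitive, then $\wt_a$ is the order of vanishing along a prime divisor over $\pr^n$. A prime divisor obtained in this way, for some $x$ and $a$, is said to be \emph{linear}.
\item An effective $\Q$-divisor $\Delta$ is \emph{GIT semistable} (resp.\ \emph{GIT stable}) if
\[
\mu(\Delta;x,a):=\frac{\deg\Delta}{n+1}|a|-\wt_a(\Delta)
\]
is nonnegative (resp.\ positive) for all $x$ and all $a\neq0$.
\end{enumerate}
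\end{definition}

By the Hilbert--Mumford criterion, (2) is the usual notion for the action of $\operatorname{SL}_{n+1}$ on an equation of a multiple of $\Delta$.

K-semistability of $(\pr^n,\Delta)$ implies GIT semistability of $\Delta$. Two earlier results give a converse. Fujita \cite{Fuj21} proved it when $\Delta$ is supported on hyperplanes, with arbitrary coefficients, and computed the stability threshold in that case. For $\Delta=cD$ with $D$ a hypersurface of degree $d$, it holds when $c$ is sufficiently small \cite{GMGS21, ADL24}. For plane curves, Ascher, DeVleming and Liu \cite{ADL24} found the exact range, which ends at $c=3/(2d)$ when $d$ is even. The converse is false in general, already for a smooth conic \cite{LS14}.

Our main result allows both kinds of boundary at once, in every dimension and with an optimal bound. We write $\delta$ for the stability threshold, and $\delta_{\lin}$ for the same infimum taken only over linear prime divisors (see \S\ref{K_section}).

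\begin{theorem}[Main Theorem]\label{mainthm}
Let $(\pr^n,\Delta)$ be a log Fano pair. Write $\Delta=\Lambda+N$, where $\Lambda$ and $N$ are effective $\Q$-divisors and $\Lambda$ is supported on hyperplanes. Set $\lambda:=1-\deg\Delta/(n+1)$. Then
\[
\delta_{\lin}(\pr^n,\Delta)\geq\delta(\pr^n,\Delta)\geq
\min\left\{\delta_{\lin}(\pr^n,\Delta),\ \frac{2-\deg N}{\lambda}\right\}.
\]
Moreover, the following hold.
\begin{enumerate}
\item If $\deg N\leq2-\lambda$, then $(\pr^n,\Delta)$ is K-semistable if and only if $\Delta$ is GIT semistable.
\item If $\deg N<2-\lambda$, then $(\pr^n,\Delta)$ is K-stable if and only if $\Delta$ is GIT stable.
\item If $\deg N<2-\lambda\,\delta_{\lin}(\pr^n,\Delta)$, then every prime divisor computing $\delta(\pr^n,\Delta)$ is linear.
\end{enumerate}
\end{theorem}

No assumption is made on the relative position of $\Lambda$ and $N$, or on their singularities beyond the klt condition. If $N$ is supported on a quadric, then the second term of the minimum is attained by the quadric itself, and we get a complete answer.

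\begin{corollary}\label{quadric_corollary}
Let $n\geq2$, let $Q\subset\pr^n$ be an integral quadric, and let $(\pr^n,\Delta)$ be a log Fano pair with $\Delta=\Lambda+bQ$, where $\Lambda$ is supported on hyperplanes. With $\lambda$ as above, we have
\[
\delta(\pr^n,\Delta)=\min\left\{\delta_{\lin}(\pr^n,\Delta),\ \frac{2(1-b)}{\lambda}\right\}.
\]
The pair is K-semistable if and only if $b\leq1-\lambda/2$ and $\Delta$ is GIT semistable. It is K-stable if and only if $b<1-\lambda/2$ and $\Delta$ is GIT stable.
\end{corollary}

The borderline value of $b$ gives the analogue for quadrics of the criterion in \cite{Fuj21}.

\begin{corollary}\label{arrangement_corollary}
Let $n\geq2$, let $Q\subset\pr^n$ be a normal quadric, and let $\Lambda$ be an effective $\Q$-divisor supported on hyperplanes such that $(Q,\Lambda|_Q)$ is a log Fano pair. Then $(Q,\Lambda|_Q)$ is K-semistable if and only if
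\[
\Lambda+\frac{n+1+\deg\Lambda}{2n}\,Q
\]
is GIT semistable on $\pr^n$.
\end{corollary}

\begin{example}\label{wall_example}
Let $\Lambda=0$ and $N=cD$, where $D$ is a hypersurface of degree $d$. The hypothesis of Theorem \ref{mainthm} (1) becomes
\[
c\leq\frac{n+1}{nd}.
\]
For $n=2$ this is the number $3/(2d)$ of \cite{ADL24}. For $n\geq 2$ and $d$ even it cannot be increased; see Example \ref{sharp_example}.
\end{example}

\begin{remark}\label{main_rmk}
The central problem that \cite{Fuj19a} leads to is the K-stability of all smooth Fano complete intersections other than linear spaces and quadrics; see \cite{AZ22, AZ23, CDD26, XZ26}. This article falls short of that problem. We treat only pairs whose nonlinear part has degree less than two. This covers the complete intersections of Example \ref{cover_example}, including the singular ones, but not arbitrary equations.
\end{remark}

We prove Theorem \ref{mainthm} with the valuative criterion of Fujita and Li, recalled in \S\ref{K_section}. The orders of linear forms along a prime divisor $F$ over $\pr^n$ determine a monomial valuation, the linear part of $F$. In \S\ref{linear_section} we bound the distance from $\ord_F$ to its linear part. The point is that a certain multiplier ideal always contains a linear form, and on linear forms the two valuations agree. We find the linear form by degenerating to leading monomials, a technique used for log canonical thresholds by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04}. We also use basis type divisors \cite{FO18} compatible with two filtrations, as in \cite{AZ22}. The proofs are completed in \S\ref{proof_section}.

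All varieties are defined over $\C$. Our references are \cite{KM98} for singularities of pairs and \cite{Laz04} for multiplier ideals.

\section{K-stability}\label{K_section}

We collect the facts that we need, beginning with the valuative invariants of pairs on $\pr^n$. Let $H$ be the hyperplane class, let $R_k$ be the space of forms of degree $k$, and set $r_k:=\dim R_k$.

\begin{definition}\label{beta_definition}
Let $\sigma\colon Y\to\pr^n$ be a projective birational morphism with $Y$ smooth, and let $F\subset Y$ be a prime divisor. Let $\Delta$ be an effective $\Q$-divisor on $\pr^n$ with $\lambda:=1-\deg\Delta/(n+1)>0$.
\begin{enumerate}
\item For a nonzero form $f$, let $\ord_F(f)$ be the coefficient of $F$ in $\sigma^*\dv(f)$.
\item Set $A(F):=1+\ord_F(K_{Y/\pr^n})$ and $A_\Delta(F):=A(F)-\ord_F(\Delta)$.
\item Set
\[
S(F):=\int_0^\infty\vol_Y(\sigma^*H-uF)\,du,\qquad
S_\Delta(F):=(n+1)\lambda\,S(F).
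\]
\item Set $\beta_\Delta(F):=A_\Delta(F)-S_\Delta(F)$.
\item If $(\pr^n,\Delta)$ is klt, set
\[
\delta(\pr^n,\Delta):=\inf_F\frac{A_\Delta(F)}{S_\Delta(F)},\qquad
\delta_{\lin}(\pr^n,\Delta):=\inf_{F\text{ linear}}\frac{A_\Delta(F)}{S_\Delta(F)}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite{Fuj19b, Li17, BX19}}]\label{beta_theorem}
A log Fano pair $(\pr^n,\Delta)$ is K-semistable $($resp.\ K-stable$)$ if and only if $\beta_\Delta(F)\geq0$ $($resp.\ $\beta_\Delta(F)>0)$ for every prime divisor $F$ over $\pr^n$.
\end{theorem}

A basis of a filtered vector space is \emph{compatible} with the filtration if each filtered piece is spanned by a subset of the basis. Any two filtrations of a finite-dimensional vector space admit a common compatible basis. If $g_1,\dots,g_{r_k}$ is a basis of $R_k$ compatible with $\ord_F$, then
\[
S_k(F):=\frac{1}{kr_k}\sum_{j=1}^{r_k}\ord_F(g_j)
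\]
is independent of the basis, and $S_k(F)\to S(F)$ as $k\to\infty$; see \cite{BJ20}.

Suppose that $\ord_F=\wt_a$ is linear. The monomials form a compatible basis of $R_k$, and their product is $(x_0\cdots x_n)^{kr_k/(n+1)}$. On a chart $\{x_i\neq0\}$ with $a_i=0$, the divisor $F$ is given by a weighted blowup. Hence
\begin{equation}\label{linear_equation}
A(F)=|a|,\qquad S(F)=\frac{|a|}{n+1},\qquad \beta_\Delta(F)=\mu(\Delta;x,a).
\end{equation}
In particular, $\lambda\,\delta_{\lin}(\pr^n,\Delta)\leq1$.

The next theorem is used only for Corollary \ref{arrangement_corollary} and Example \ref{cover_example}.

\begin{theorem}\label{standard_theorem}
\begin{enumerate}
\item \textup{(\cite{LWX21, BLX22}; see also \cite{Xu25}.)} Consider a special test configuration of a log Fano pair with vanishing Donaldson--Futaki invariant. The pair is K-semistable if and only if the central fiber is K-semistable.
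\item \textup{(\cite[Proposition 2.11]{LZ22}.)} Let $(V,B)$ be a log Fano pair of dimension $n-1$, and let $L$ be an ample line bundle with $-(K_V+B)\sim_\Q\rho L$ and $0<\rho\leq n$. Let $C$ be the projective cone over $(V,L)$, let $B_C$ be the cone over $B$, and let $V_\infty$ be the divisor at infinity. Then $(V,B)$ is K-semistable if and only if $(C,B_C+(1-\rho/n)V_\infty)$ is K-semistable.
\item \textup{(\cite{LZhu22, Zhu21}.)} Let $\pi\colon(X,\Delta)\to(V,B)$ be a finite Galois morphism of log Fano pairs with $K_X+\Delta=\pi^*(K_V+B)$. Then $(X,\Delta)$ is K-semistable if and only if $(V,B)$ is K-semistable.
\end{enumerate}
\end{theorem}

Finally, let $D$ be an effective $\Q$-divisor on a smooth affine variety $U$. A function $h$ in the multiplier ideal $\sJ(U,D)$ satisfies
\begin{equation}\label{multiplier_equation}
\ord_E(h)>\ord_E(D)-A_U(E)
\end{equation}
for every prime divisor $E$ over $U$, where $A_U(E)$ is the log discrepancy.

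\begin{theorem}[{Restriction theorem, \cite[Theorem 9.5.1]{Laz04}}]\label{restriction_theorem}
If $V\subset U$ is a smooth prime divisor which is not a component of $D$, then
\[
\sJ(V,D|_V)\subset\sJ(U,D)\cdot\sO_V.
\]
\end{theorem}

\section{Linear parts of prime divisors}\label{linear_section}

In this section we compare an arbitrary prime divisor over $\pr^n$ with a monomial valuation.

\begin{definition}\label{part_definition}
Let $F$ be a prime divisor over $\pr^n$. Choose a basis $x_0,\dots,x_n$ of $R_1$ compatible with $\ord_F$, and set $a_i:=\ord_F(x_i)$. A general hyperplane does not contain the center of $F$, so $\min_i a_i=0$. We call $\wt_a$ the \emph{linear part} of $F$; the case $a=0$ is allowed. Expanding a form into monomials shows that $\ord_F\geq\wt_a$. We set
\[
\gamma(F):=\sup_f\frac{\ord_F(f)-\wt_a(f)}{\deg f},
\]
where $f$ runs over the nonzero forms of positive degree.
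\end{definition}

By construction, $\ord_F$ and $\wt_a$ agree on $R_1$. If $\gamma(F)=0$, then they agree on all forms, and $F$ is linear.

We need two lemmas on multiplier ideals.

\begin{lemma}\label{lift_lemma}
Let $h_1,\dots,h_s\in\C[t,z_0,\dots,z_n]$ be homogeneous in $z$ and not divisible by $t$. Set $D:=\sum c_i\dv(h_i)$ with $c_i\in\Q_{\geq0}$. Assume that $\sJ(\A^{n+1},D|_{t=0})$ contains a nonzero linear form $\ell$. Then $\sJ(\A^{n+2},D)$ contains a polynomial $h$, homogeneous of degree one in $z$, with $h|_{t=0}=\ell$.
\end{lemma}

\begin{proof}
By Theorem \ref{restriction_theorem}, some element of $\sJ(\A^{n+2},D)$ restricts to $\ell$. The divisor $D$ is invariant under the scaling of $z$, so its multiplier ideal is homogeneous in $z$. Take the part of degree one of that element.
\end{proof}

We order the monomials of a given degree lexicographically, with $z_0>\dots>z_n$. The \emph{leading exponent} of a nonzero form is the exponent of its largest monomial. It is additive under products.

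\begin{lemma}\label{form_lemma}
Let $h_1,\dots,h_s\in\C[z_0,\dots,z_n]$ be nonzero forms with leading exponents $\alpha_1,\dots,\alpha_s$, and let $c_i\in\Q_{\geq0}$. Write $\sum c_i\alpha_i=(u_0,\dots,u_n)$. If $u_0<2$ and $u_j<1$ for $j\geq1$, then $\sJ(\A^{n+1},\sum c_i\dv(h_i))$ contains a nonzero linear form.
\end{lemma}

\begin{proof}
Take an integer $M>\max_i\deg h_i$ and set $\omega_j:=M^n-M^{n-j}$. Then $z^{\alpha_i}$ is the only monomial of $h_i$ of lowest $\omega$-weight. Thus
\[
h_i':=t^{-\langle\omega,\alpha_i\rangle}h_i(t^{\omega_0}z_0,\dots,t^{\omega_n}z_n)
\]
is a polynomial with $h_i'|_{t=0}=(\text{nonzero constant})\cdot z^{\alpha_i}$. Set $D:=\sum c_i\dv(h_i')$. The divisor $D|_{t=0}=\sum u_j\{z_j=0\}$ has simple normal crossings, so its multiplier ideal is generated by $z_0^{\lfloor u_0\rfloor}$ and contains $z_0$. Let $h\in\sJ(\A^{n+2},D)$ be a lift of $z_0$ as in Lemma \ref{lift_lemma}.

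Over $t\neq0$, the substitution $z_j'=t^{\omega_j}z_j$ identifies $D$ with the product of $\sum c_i\dv(h_i)$ and $\G_m$. Hence, for every $t_0\neq0$, the linear form $h|_{t=t_0}$, written in the coordinates $z'$, lies in the multiplier ideal of $\sum c_i\dv(h_i)$. It is nonzero for general $t_0$.
\end{proof}

The following inequality is the main step of this article.

\begin{proposition}\label{key_proposition}
Let $F$ be a prime divisor over $\pr^n$ with linear part $\wt_a$. For every $\theta\in[0,1]$, we have
\[
A(F)-|a|\geq\theta\bigl((n+1)S(F)-|a|\bigr)+(2-\theta)\gamma(F).
\]
\end{proposition}

\begin{proof}
For a nonzero form $g$, set $\eta(g):=\ord_F(g)-\wt_a(g)$, and let $\ini(g)$ be the sum of the terms of $g$ of lowest $a$-weight. Fix a nonzero form $f$ of degree $d>0$. It suffices to prove the inequality with $\eta(f)/d$ in place of $\gamma(F)$, and for rational $\theta$. Fix positive integers $e$ and $k$, and a rational number $\varepsilon\in(0,1)$.

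\emph{Step 1: a valuation on $\A^{n+2}$.}
Pull $F$ back along the $\G_m$-bundle $\A^{n+1}\setminus\{0\}\to\pr^n$, and take the product with an affine line with coordinate $t$. Let $E$ be the divisor given by the weighted blowup with weight $e$ along the pullback of $F$ and weight $1$ along $\{t=0\}$. For a finite sum with $g_{ij}\in R_j$ and $i\in\Z$, we have
\begin{equation}\label{gauss_equation}
\ord_E\Bigl(\sum_{i,j}g_{ij}t^i\Bigr)=\min\{e\ord_F(g_{ij})+i\mid g_{ij}\neq0\}.
\end{equation}
The log discrepancy of $E$ over $\operatorname{Spec}\C[t,x]$ is $eA(F)+1$.

Set $y_i:=t^{-ea_i}x_i$ and $U:=\operatorname{Spec}\C[t,y_0,\dots,y_n]$. Since $\ord_E(y_i)=0$ and $\ord_E(t)=1$, the divisor $E$ has a center on $U$. The identity $dx\wedge dt=t^{e|a|}\,dy\wedge dt$ gives
\begin{equation}\label{A_equation}
A_U(E)=e\bigl(A(F)-|a|\bigr)+1.
\end{equation}

We claim that if $h\in\C[t,y]$ is homogeneous of degree one in $y$ and $h|_{t=0}\neq0$, then
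\begin{equation}\label{zero_equation}
\ord_E(h)=0.
\end{equation}
Write $h=\sum c_iy_i+th'$. We have $\ord_E(th')\geq1$ and
\[
\sum_ic_iy_i=\sum_{w}t^{-ew}\sum_{a_i=w}c_ix_i.
\]
Each nonzero inner sum has order exactly $w$ along $F$, because the basis $x$ is compatible with $\ord_F$. The claim now follows from \eqref{gauss_equation}.

For a nonzero form $g$, the function $\tilde g:=t^{-e\wt_a(g)}g(x)$ belongs to $\C[t,y]$ and is homogeneous in $y$. It satisfies
\[
\tilde g|_{t=0}=\ini(g)(y),\qquad \ord_E(\tilde g)=e\,\eta(g).
\]

\emph{Step 2: a divisor on $U$.}
Choose a basis $z_0,\dots,z_n$ of the span of $y_0,\dots,y_n$ over $\C$ such that $\ini(f)$ does not vanish at the point $z=(1,0,\dots,0)$. In these coordinates the leading exponent of $\tilde f|_{t=0}$ is $(d,0,\dots,0)$.

Let $g_1,\dots,g_{r_k}$ be a basis of $R_k$ compatible with both $\ord_F$ and $\wt_a$, numbered so that $\eta(g_1)\geq\dots\geq\eta(g_{r_k})$. Compatibility implies that the forms $\ini(g_j)$ are a basis of $R_k$, and that
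\[
\sum_j\eta(g_j)=kr_k\left(S_k(F)-\frac{|a|}{n+1}\right).
\]
By Gaussian elimination, there are constants $c_{ij}$ such that the polynomials
\[
G_j:=\tilde g_j-\sum_{i<j}c_{ij}\tilde g_i
\]
have restrictions to $\{t=0\}$ with pairwise distinct leading exponents in $z$. Every monomial of degree $k$ then occurs exactly once as a leading monomial. By our numbering, $\ord_E(G_j)\geq e\,\eta(g_j)$.

Set $G:=\prod_jG_j$. The leading exponent of $G|_{t=0}$ is $\frac{kr_k}{n+1}(1,\dots,1)$. Consider the effective $\Q$-divisor
\[
D:=(1-\varepsilon)\left(\frac{\theta(n+1)}{kr_k}\dv(G)+\frac{2-\theta}{d}\dv(\tilde f)\right)
\]
on $U$. It satisfies
\begin{equation}\label{D_equation}
\ord_E(D)\geq(1-\varepsilon)\,e\left(\theta\bigl((n+1)S_k(F)-|a|\bigr)+(2-\theta)\frac{\eta(f)}{d}\right).
\end{equation}

\emph{Step 3: a linear form in the multiplier ideal.}
For $D|_{t=0}$, the vector $(u_0,\dots,u_n)$ of Lemma \ref{form_lemma} is
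\[
(1-\varepsilon)(2,\theta,\dots,\theta).
\]
By Lemmas \ref{form_lemma} and \ref{lift_lemma}, the ideal $\sJ(U,D)$ contains a polynomial $h$, homogeneous of degree one in $y$, with $h|_{t=0}\neq0$. Now \eqref{multiplier_equation} and \eqref{zero_equation} give $A_U(E)>\ord_E(D)$. By \eqref{A_equation} and \eqref{D_equation},
\[
A(F)-|a|+\frac1e>(1-\varepsilon)\left(\theta\bigl((n+1)S_k(F)-|a|\bigr)+(2-\theta)\frac{\eta(f)}{d}\right).
\]
Let $e\to\infty$, $k\to\infty$ and $\varepsilon\to0$ to conclude.
\end{proof}

\begin{example}\label{equality_example}
Let $F=Q\subset\pr^n$ be an integral quadric. Then $a=0$, $A(Q)=1$, $\gamma(Q)=1/2$ and
\[
S(Q)=\int_0^{1/2}(1-2u)^n\,du=\frac1{2(n+1)}.
\]
So Proposition \ref{key_proposition} is an equality for every $\theta\in[0,1]$.
\end{example}

\section{A comparison with GIT stability}\label{proof_section}

We now insert the boundary into Proposition \ref{key_proposition} and prove the results of \S\ref{intro_section}.

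\begin{theorem}\label{comparison_theorem}
Let $\Delta=\Lambda+N$ on $\pr^n$, where $\Lambda$ and $N$ are effective $\Q$-divisors and $\Lambda$ is supported on hyperplanes. Assume that $\lambda:=1-\deg\Delta/(n+1)>0$. We do not assume that the pair is klt. Let $F$ be a prime divisor over $\pr^n$ with linear part $\wt_a$. For every $s\in[0,1/\lambda]$, we have
\begin{equation}\label{comparison_equation}
\begin{split}
A_\Delta(F)-sS_\Delta(F)\geq{}&(1-s\lambda)|a|-\wt_a(\Delta)\\
&+(2-s\lambda-\deg N)\gamma(F).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{beta_equation}
\beta_\Delta(F)\geq\mu(\Delta;x,a)+(2-\lambda-\deg N)\gamma(F).
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{key_proposition} with $\theta=s\lambda$ shows that $\gamma(F)$ is finite and that
\[
A(F)-sS_\Delta(F)\geq(1-s\lambda)|a|+(2-s\lambda)\gamma(F).
\]
We have $\ord_F(\Lambda)=\wt_a(\Lambda)$, since the two valuations agree on linear forms. The definition of $\gamma(F)$ gives
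\[
\ord_F(N)\leq\wt_a(N)+\gamma(F)\deg N.
\]
Subtracting, we obtain \eqref{comparison_equation}. The case $s=1$ is \eqref{beta_equation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $\delta$ and $\delta_{\lin}$ for the two thresholds. Clearly $\delta\leq\delta_{\lin}$.

Let $0\leq s\leq\delta_{\lin}$. Then $s\leq1/\lambda$, so Theorem \ref{comparison_theorem} applies. Moreover,
\begin{equation}\label{positive_equation}
(1-s\lambda)|a|-\wt_a(\Delta)\geq0
\end{equation}
for all $x$ and $a$. This is trivial if $a=0$. Otherwise, by \eqref{linear_equation}, the left side is a positive multiple of $A_\Delta(F')-sS_\Delta(F')$ for a linear prime divisor $F'$.

Take $s:=\min\{\delta_{\lin},(2-\deg N)/\lambda\}$; we may assume that $s\geq0$. By \eqref{comparison_equation} and \eqref{positive_equation}, every $F$ satisfies $A_\Delta(F)\geq sS_\Delta(F)$. Thus $\delta\geq s$.

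The ``only if'' parts of (1) and (2) follow from \eqref{linear_equation} and Theorem \ref{beta_theorem}. If $\Delta$ is GIT semistable and $\deg N\leq2-\lambda$, then both terms on the right of \eqref{beta_equation} are nonnegative. This proves (1). Suppose that $\Delta$ is GIT stable and $\deg N<2-\lambda$. The first term is positive if $a\neq0$. If $a=0$, then $\gamma(F)>0$, so the second term is positive. This proves (2).

Under the assumption of (3), we have just shown that $\delta=\delta_{\lin}$. If $F$ computes $\delta$, then the left side of \eqref{comparison_equation} vanishes for $s=\delta_{\lin}$. By \eqref{positive_equation} we get $\gamma(F)=0$, so $F$ is linear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quadric_corollary}]
By Example \ref{equality_example}, we have $A_\Delta(Q)=1-b$ and $S_\Delta(Q)=\lambda/2$. Hence $\delta(\pr^n,\Delta)\leq2(1-b)/\lambda$. For the same reason, K-semistability forces $b\leq1-\lambda/2$, and K-stability forces $b<1-\lambda/2$. The remaining assertions are Theorem \ref{mainthm} for $N=bQ$, which has degree $2b$.
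\end{proof}

\begin{proof}[Proof of Corollary \ref{arrangement_corollary}]
Set
\[
\rho:=\frac{n-1-\deg\Lambda}{2},\qquad
b:=1-\frac{\rho}{n}=\frac{n+1+\deg\Lambda}{2n},
\]
and let $\Delta:=\Lambda+bQ$. Then $-(K_Q+\Lambda|_Q)\sim_\Q\rho\,\sO_Q(2)$, so $\rho>0$. A direct computation gives $\lambda=2\rho/n$. Hence $b=1-\lambda/2$ and $\beta_\Delta(Q)=0$.

Let $q$ be an equation of $Q$, and let $w$ be the coordinate of weight two on $\pr(1^{n+1},2)$. Consider
\[
\sX:=\{q(x)=tw\}\subset\pr(1^{n+1},2)\times\A^1,
\]
with boundary the sum of $b\{w=0\}$ and the divisor defined by the equations of $\Lambda$. This is the test configuration of $(\pr^n,\Delta)$ induced by $\ord_Q$. Its central fiber is the pair of Theorem \ref{standard_theorem} (2) for $(V,B)=(Q,\Lambda|_Q)$ and $L=\sO_Q(2)$. That pair is klt, since $(Q,\Lambda|_Q)$ is log Fano and $b<1$. Therefore $(\pr^n,\Delta)$ is klt and the test configuration is special. Its Donaldson--Futaki invariant is a positive multiple of $\beta_\Delta(Q)$ by \cite{Fuj19b}, so it is zero.

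By Theorem \ref{standard_theorem} (1) and (2), the pair $(Q,\Lambda|_Q)$ is K-semistable if and only if $(\pr^n,\Delta)$ is. By Corollary \ref{quadric_corollary}, this holds if and only if $\Delta$ is GIT semistable.
\end{proof}

The bound on $\deg N$ cannot be improved.

\begin{example}\label{sharp_example}
Let $n\geq2$, let $Q$ be a smooth quadric, and let $\Lambda$ be a GIT semistable hyperplane arrangement, possibly zero. Since $Q$ is GIT semistable and $\mu$ is additive in the divisor, $\Delta=\Lambda+bQ$ is GIT semistable for every $b\geq0$. On the other hand,
\[
\beta_\Delta(Q)=\frac{2-\lambda-\deg(bQ)}{2}.
\]
So every log Fano pair of this form with $\deg(bQ)>2-\lambda$ is K-unstable. Taking $\Lambda=0$ and $D=(d/2)Q$ gives the sharpness claimed in Example \ref{wall_example}.
\end{example}

We end with an application to Fano varieties without boundary.

\begin{example}\label{cover_example}
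Let $m\geq2$ and $M\geq n\geq2$. Let $X\subset\pr^M$ be a complete intersection defined by $M-n$ linear equations and one quadratic equation in $x_0^m,\dots,x_M^m$. It has dimension $n-1$ and multidegree $(m,\dots,m,2m)$. Assume that $X$ is a $\Q$-Fano variety not contained in a coordinate hyperplane.

The map $x_i\mapsto x_i^m$ exhibits $X$ as a Galois cover $\pi\colon X\to Q$ of a normal quadric $Q$ in a linear subspace $\pr^n\subset\pr^M$. Let $H_0,\dots,H_M$ be the restrictions of the coordinate hyperplanes to $\pr^n$, and set
\[
\Lambda:=\left(1-\frac1m\right)\sum_{i=0}^MH_i.
\]
The ramification formula on $\pr^M$ and adjunction give $K_X=\pi^*(K_Q+\Lambda|_Q)$. Hence $(Q,\Lambda|_Q)$ is a log Fano pair. By Theorem \ref{standard_theorem} (3) and Corollary \ref{arrangement_corollary}, the variety $X$ is K-semistable if and only if
\[
\Lambda+\frac{n+1+\deg\Lambda}{2n}\,Q
\]
is GIT semistable.
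\end{example}

\end{document}
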